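# The sharp form of Vizing's bound for maximum Δ-edge-colorable subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Vizing's theorem, Δ disjoint matchings can cover a fraction Δ/(Δ+1) of the edges of any simple graph of maximum degree Δ. Kamiński and Kowalik asked whether this can be improved for odd Δ, and for even Δ once $K_{\Delta+1}$ is excluded. They obtained improvements for Δ ≤ 7. We answer both questions for every Δ ≥ 3 and determine the optimal fractions.

## 1. Introduction

All graphs are finite and simple. Let $\nu_\Delta(G)$ be the largest number of edges in a union of Δ matchings of $G$. If $G$ has maximum degree Δ, then discarding a smallest class of a (Δ+1)-edge-coloring [V] gives $\nu_\Delta(G)\ge\frac{\Delta}{\Delta+1}|E(G)|$. Equality holds for $K_{\Delta+1}$ when Δ is even.

Kamiński and Kowalik [KK, Questions 1 and 2] asked whether a better constant holds for odd Δ, and for even Δ when $G$ is connected and different from $K_{\Delta+1}$.

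**Previous results.** For Δ = 3, Albertson and Haas [AH] proved the bound 26/31, and Rizzi [R] proved the optimal bound 6/7. Kamiński and Kowalik improved Vizing's bound for 4 ≤ Δ ≤ 7. They also showed that for odd Δ the constant cannot exceed $\frac{\Delta(\Delta+1)}{\Delta^2+2\Delta-1}$. To my knowledge, both questions were open for all Δ ≥ 8, and the optimal constant was unknown for all Δ ≥ 4.

**Theorem 1.** *Let Δ ≥ 3 and let $G$ have maximum degree at most Δ. If Δ is even, assume that no component of $G$ is $K_{\Delta+1}$. Then*

$$
\nu_\Delta(G)\ \ge\
\begin{cases}
\dfrac{\Delta+2}{\Delta+3}\,|E(G)| & \text{if $\Delta$ is even},\\[3mm]
\dfrac{\Delta(\Delta+1)}{\Delta^2+2\Delta-1}\,|E(G)| & \text{if $\Delta$ is odd}.
\end{cases}
$$

*For every Δ, some connected graph attains equality.*

| Δ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| Previous bound [KK, V] | 5/6 | 23/27 | 19/22 | 22/25 | 8/9 | 9/10 |
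| Theorem 1 (optimal) | 6/7 | 15/17 | 8/9 | 28/31 | 10/11 | 45/49 |

**Sharpness.** For even Δ, the complement of the cycle $C_{\Delta+3}$ has Δ(Δ+3)/2 edges, and its matchings have at most (Δ+2)/2 edges. For odd Δ, take the graph on Δ+2 vertices whose complement is a two-edge path together with a perfect matching of the other vertices. It has $(\Delta^2+2\Delta-1)/2$ edges, and its matchings have at most (Δ+1)/2 edges.

**Method.** Our strategy resembles the one that Tserunyan [Ts] used for pairs of disjoint matchings. Choose a largest family of disjoint matchings that is also extremal for a secondary criterion. Attach alternating paths to each defect of the family, show that different defects cannot use the same resources, and count. The cutting and rejoining of alternating paths in Section 4 is also in the spirit of [Ts].

Here the defects are the uncolored edges. We show that the colors missing at each uncolored edge can be carried to three vertices that lie on no uncolored edge, and that no such vertex receives the same color twice.

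Lemma 2 is standard; compare [KK, Lemma 7]. Commuting moves of uncolored edges appear, in a different setting, in [FKS]. The trees of Section 3 are inspired by Tashkinov trees [Ta] and by the "seeing" relation of [KK]. The proof is self-contained.

Throughout, $G$ satisfies the hypotheses of Theorem 1, and

$$q=\lfloor\Delta/2\rfloor,\qquad c=\nu_\Delta(G),\qquad r=|E(G)|-c .$$

For both parities, the bound in Theorem 1 is equivalent to

$$c\ \ge\ \Delta r\,(1+1/q).\tag{1}$$

## 2. Moving uncolored edges

A **state** is a proper coloring of $c$ edges of $G$ with colors $1,\dots,\Delta$. Its $r$ uncolored edges are called **tokens**. A vertex is **covered** if it is an end of a token, and **free** otherwise. A **hole** is a pair $(v,\gamma)$ such that the color γ is missing at $v$. Every covered vertex has a hole.

**Lemma 2.** *The following hold in every state.*

*(a) If $xy$ is a token, $x$ misses α and $y$ misses β, then α ≠ β, and $x,y$ are the two ends of a maximal αβ-alternating path.*

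*(b) Two distinct vertices, each equal to $v$ or joined to $v$ by a token, do not miss the same color.*

*Proof.* If (a) fails, we can color $xy$, after interchanging α and β on the path starting at $x$ if necessary. This contradicts the maximality of $c$.

For (b), it remains to consider tokens $xv$ and $x'v$ where $x$ and $x'$ both miss α. Let $v$ miss β. By (a), the αβ-path from $v$ ends at both $x$ and $x'$, which is impossible. ∎

Let $xy$ be a token and $(y,\gamma)$ a hole. By Lemma 2, some edge $xz$ has color γ. The **shift** using this token and this hole colors $xy$ with γ and uncolors $xz$. The result is a state. We regard the token as having moved to $xz$ and the hole as having moved to $z$; all other tokens and holes stay in place. A shift is undone by another shift using the same token and hole.

In Lemma 2(a), the alternating path and the token form an odd cycle. Using the two holes alternately, we can shift the token once around this cycle. This interchanges α and β on the path and exchanges the positions of the two holes. We call this sequence of shifts a **swap** across $xy$.

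A **team** $X$ is a set of tokens and holes. An **$X$-shift** is a shift that uses a token of $X$ and a hole of $X$. We write $\operatorname{col}(X)$ for the set of colors of the holes of $X$. Note that $X$-shifts preserve the set of edges that are tokens of $X$ or have a color in $\operatorname{col}(X)$, and they change no other edge.

A hole of $X$ **visits** a vertex $v$ if, after some possibly empty sequence of $X$-shifts, it lies at an end of a token of $X$ incident with $v$.

**Lemma 3.** *Let $X$ and $Y$ be disjoint teams in a state, and let a hole of $X$ of color γ visit $v$. Then:*

*(a) no hole of $Y$ of color γ visits $v$;*

*(b) no hole at $v$ outside $X$ has color γ.*

*Proof.* Part (b) follows from Lemma 2(b), because holes outside $X$ do not move.

For (a), we first show that an available $X$-shift and an available $Y$-shift commute. Let the first move a token from $xy$ to $xz$, and let the second move a token from $x'y'$ to $x'z'$. They use different tokens and different holes, so they commute unless $xz$ and $x'z'$ are the same edge.

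Suppose they are the same edge, of color β. Then $y\ne y'$ and both miss β. If $x'=x$, this contradicts Lemma 2(b). If $x'=z$, then after the first shift both ends of the token $zy'$ miss β, which contradicts Lemma 2(a).

By induction on their lengths, any sequence of $X$-shifts and any sequence of $Y$-shifts from the same state can therefore be performed one after the other. Performing the two sequences that witness the visits would contradict Lemma 2(b). ∎

For a state, put

$$\Phi=\sum_{v\text{ covered}}\bigl(\Delta-d(v)\bigr),$$

where degrees are always taken in $G$. A state is **optimal** if it maximizes Φ among all states and its tokens form a matching. The next lemma is a small refinement of a result of Mkrtchyan and Steffen [MS], proved by Vizing's fan argument.

**Lemma 4.** *An optimal state exists.*

*Proof.* Among the states maximizing Φ, choose one with the most covered vertices. Suppose that a vertex $y_0$ lies on a token $xy_0$ and on another token.

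Define a sequence as follows. If $y_i$ is covered, choose a color $\gamma_i$ missing at $y_i$, and let $xy_{i+1}$ be the edge of color $\gamma_i$. Stop when a vertex is free or a color repeats. Successive shifts move the token from $xy_0$ to $xy_i$ without changing the set of colors at $x$, so Lemma 2 guarantees that the next edge exists.

If we reach a free vertex, these shifts strictly enlarge the set of covered vertices, a contradiction. So we reach a first repetition $\gamma_i=\gamma_j=\gamma$ with $i<j$. Here $j\ne i+1$, because γ is present at $y_{i+1}$.

Let $x$ miss α. Apply Lemma 2 when the token is at $xy_i$. It shows that the original αγ-path from $x$, which starts with $xy_{i+1}$, ends at $y_i$. When the token is at $xy_j$, the only change in these two color classes is that $xy_i$ has replaced $xy_{i+1}$. The αγ-path from $x$ then ends at $y_{i+1}$. By Lemma 2 it must end at $y_j$, a contradiction. ∎

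## 3. Trees of tokens

A **token tree** $T$ in a state is a rooted tree whose nodes are distinct tokens, with the following additional data.

- Each node **owns** some holes at its ends, at least one at each end. No hole is owned twice.
- Each non-root node $g$ has a **link**. This is a colored edge $x_gz_g$, where $x_g$ is an end of $g$ and $z_g$ is an end of the parent of $g$. Its color lies in $\operatorname{col}(T_g)$, where $T_g$ is the subtree consisting of $g$ and its descendants.

We regard a token tree as the team formed by its nodes and their holes. Different nodes may share a vertex of $G$.

We say that $T$ **points to** $z$ if an edge with a color in $\operatorname{col}(T)$ joins an end of the root to $z$. If $T$ points to an end of a node of a disjoint token tree $T'$, we can **attach** $T$ to that node. The result is a token tree with the root of $T'$.

**Lemma 5.** *Let $T$ be a token tree with root $f=xy$.*

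*(a) The holes of $T$ have distinct colors.*

*(b) For each hole $h$ of $T$, some sequence of $T$-shifts produces a token tree with the same nodes and link edges, in which $h$ lies at $x$ and is owned by $f$.*

*(c) If $f$ owns a hole $h$ at $x$, and $xz$ has a color in $\operatorname{col}(T)$, then some sequence of $T$-shifts not using $h$ makes $xz$ a token.*

*In particular, every hole of $T$ visits both ends of the root and every vertex to which $T$ points.*

*Proof.* The last assertion follows from (b) and (c). We prove (a)–(c) by induction on the number of nodes.

**(a)** The holes of $f$ have distinct colors by Lemma 2. Let $g$ be a child of $f$. By induction, the holes of $T_g$ have distinct colors and visit $z_g$. By Lemma 3, their colors differ from those of $f$.

Suppose $g'$ is another child. The token tree formed by $T_g$ and $f$ is smaller than $T$, so all its holes visit $z_{g'}$. So do the holes of $T_{g'}$. Lemma 3 gives $\operatorname{col}(T_g)\cap\operatorname{col}(T_{g'})=\emptyset$.

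**Transfer.** Let $g$ be a child of $f$, let $h$ be a hole of $T_g$, and let $h^*$ be a hole owned by $f$ at $z_g$. We show that $h$ can take the place of $h^*$, with the token tree preserved and no other hole of $f$ moved.

First apply (b) to $T_g$ to bring $h$ to $x_g$. The link of $g$ still has a color in $\operatorname{col}(T_g)$. By (a), the links in the other branches are unchanged. So $T$ is still a token tree.

Next apply (c) to $T_g$. This gives a sequence τ of $T_g$-shifts, not using $h$, that makes $x_gz_g$ a token. Swap $h$ and $h^*$ across this token. By (a), τ involves neither of their colors, so we can now undo τ.

Let $f$ own $h$ and let $g$ own $h^*$. Just before τ, no link had the color of $h$ or $h^*$: this follows from (a) and from the fact that $h$ was at $x_g$. Hence all links have the colors they had then, and we again have a token tree.

**(b)** If $f$ does not own $h$, transfer $h$ to $f$. If $h$ is then at $y$, swap it with a hole of $f$ at $x$. By (a), this swap affects no link.

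**(c)** Let $h'$ be the hole of $T$ with the color of $xz$. We can bring $h'$ to an end of a token of $T$ incident with $x$, without moving $h$:

- If $f$ owns $h'$, nothing is needed.
- If $h'$ belongs to $T_g$ for a child $g$ with $z_g=x$, use the induction hypothesis for $T_g$.
- If $h'$ belongs to $T_g$ for a child $g$ with $z_g=y$, transfer $h'$ to $y$.

If $xz$ becomes a token during this process, stop there. Otherwise $xz$ has kept its color, so $h'$ lies at the other end of a token incident with $x$. One more shift makes $xz$ a token. ∎

## 4. Eliminating closed cliques

In an optimal state, a **cell of rank $k\ge1$** is a clique $K$ on $2k+1$ vertices of degree Δ, consisting of the ends of $k$ tokens and one free vertex. It has $2k^2$ colored edges and $2k$ holes, one at each covered vertex.

A color is **internal** to $K$ if it is missing at a vertex of $K$ and appears on $k$ edges of $K$. Such a color is missing at exactly one vertex of $K$ and appears on no edge leaving $K$. The cell is **closed** if it has $2k$ internal colors. In this section, a *triangle* means a cell of rank 1.

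**Proposition 6.** *Some optimal state has no closed cell.*

### Rerouting

Fix two colors α and δ, called **active**. A cell of rank $k$ is a **candidate** if it has $2k-1$ inactive internal colors, and its remaining hole and remaining $k$ colored edges have active colors. A closed cell with exactly one active hole is a candidate.

Let $p$ be the vertex of a candidate $K$ that has the active hole. Counting edges at each vertex shows that the active edges of $K$ form a perfect matching $N$ of $K-p$.

Let $\mathcal K$ be a family of candidates, no two sharing a token. They can meet only in free vertices, so they are edge-disjoint. Form an auxiliary graph $A$ from the subgraph of active edges as follows. For each $K\in\mathcal K$, delete $N$ and add a new pendant edge, called a **stub**, at every vertex of $K$. The stub at $v\ne p$ gets the color of the deleted edge at $v$. The stub at $p$ gets the color of the hole at $p$. Then $A$ is properly colored with α and δ.

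Conversely, every proper coloring of $A$ with α and δ yields a state. For each $K\in\mathcal K$:

1. Choose a vertex $p'$ whose stub color occurs an odd number of times among the stubs of $K$.
2. Choose a perfect matching $N'$ of $K-p'$ that pairs vertices with equal stub colors.
3. Choose a permutation of $K$ taking $N$ to $N'$, and use it to move the tokens and inactive edges of $K$.
4. Give each edge of $N'$ the color of its two stubs.

All other active edges take their colors from $A$. The resulting coloring is proper, because internal colors do not leave $K$. We call this operation a **rerouting**.

After a rerouting, $K$ has $2k$ internal colors if and only if all its stubs have the same color. If $p'$ was covered, we always choose the permutation to fix the free vertex of $K$. When this happens for every $K$, the set of covered vertices is unchanged and the new state is optimal.

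### Step 1: removing closed triangles

Choose an optimal state with the fewest closed triangles. We show that it has none.

For a pair of active colors, let $\mathcal K$ consist of all candidate triangles. They share no tokens, because the token and its inactive hole determine the third vertex. For the same reason, a token in a member of $\mathcal K$ lies in no closed triangle other than that member, before or after rerouting.

If a token $g$ lies in no member of $\mathcal K$, a rerouting changes the holes and edges at its ends only between α and δ. Hence:

> **(†)** If such a token $g$ forms a closed triangle after rerouting with a vertex that was already free, then this triangle was closed before, with zero or two active holes.

Indeed, with exactly one active hole it would have been a candidate.

For each member of $\mathcal K$, take the two stubs at the ends of its token and identify their leaves. Call the resulting vertex its **junction**, and call the resulting graph $A^*$. This graph has maximum degree at most two. Its coloring is proper except precisely at the junctions of closed members.

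> **(∗)** The junction of every closed member of $\mathcal K$ lies on a cycle of $A^*$.

To prove this, properly color all paths and even cycles of $A^*$. Every odd cycle contains a junction of a closed member. Color the cycle properly except at one such junction. Do this so that the two stubs there agree with the third stub of that member, which lies on a path of $A^*$.

We can now reroute with every $p'$ covered. The number of closed members becomes the number of odd cycles. By (†) and minimality, this is at least the original number of closed members. Since every odd cycle contained the junction of one of them, (∗) follows. It holds for every choice of active colors and every optimal state with the fewest closed triangles.

Now suppose that $K=\{x,y,w\}$ is a closed triangle. Let $xy$ be its token, with $x$ missing α and $y$ missing β. Then $xw$ has color β and $yw$ has color α.

Call another token $ab$ **pendant at $x$** if $a$ and $b$ have degree Δ, the edge $xa$ has the color missing at $b$, and the edge $xb$ has the color missing at $a$. We claim that no token is pendant at $x$.

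Suppose $ab$ is pendant, and let δ be the color missing at $a$. Then $\delta\notin\{\alpha,\beta\}$. Take α and δ as the active colors. By (∗), the junction of $K$ lies on a cycle of $A^*$, and this cycle contains $xb$. The vertex $a$ has degree at most one in $A^*$, so it lies on a path component.

Interchange the colors of $xa$ and $xb$. This changes neither the closed triangles nor the candidate triangles: the token $ab$ lies in none of them, before or after, because $x$ is covered. In $A^*$, the edge $xb$ is replaced by $xa$. The junction of $K$ now lies on a path, contrary to (∗). This proves the claim.

Now choose any $\delta\notin\{\alpha,\beta\}$, and take α and δ as the active colors. Interchange them on the cycle of $A^*$ through the junction of $K$. The stubs of $K$ at $x$ and $y$ now have color δ, and its stub at $w$ still has color α. Every other member has agreeing stubs exactly if it did before, and can be rerouted with $p'$ covered.

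Reroute $K$ by coloring $xy$ with δ and uncoloring $yw$. The new state is optimal, because $x$ and $w$ both have degree Δ. The triangle $K$ is no longer closed. By minimality and (†), the newly free vertex $x$ lies in a closed triangle with some token $ab$ that belongs to no member of $\mathcal K$.

Neither $xa$ nor $xb$ now has color δ, since $xy$ does. If neither has color α, then $ab$ was pendant at $x$ before the rerouting, a contradiction. So assume that $xb$ now has color α.

Before the rerouting, $xb$ therefore had color δ, the edge $xa$ had the color missing at $b$, and $a$ missed α or δ. If $a$ missed δ, then $ab$ was pendant at $x$. If $a$ missed α, shifting $ab$ to $ax$ would have contradicted Lemma 2(a). This completes Step 1.

### Step 2: removing larger closed cells

Let $b_k$ be the number of closed cells of rank $k$. Choose an optimal state φ that minimizes $(b_1,b_2,\dots)$ lexicographically. By Step 1, $b_1=0$.

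Suppose that $K_0$ is a closed cell of least rank $k_0$. If $2k_0=\Delta$, then $K_0$ is a component $K_{\Delta+1}$ with Δ even, which is excluded. So we can choose active colors α and δ with α internal to $K_0$ and δ not internal to $K_0$. Then $K_0$ is a candidate.

We use the following fact, valid in every optimal state.

> **(‡)** Let $K$ be a candidate, and let $L$ be a candidate or a closed cell sharing a token with $K$. Then $M=K\cap L$ is either a candidate or a closed cell without active holes.

A shared token has an inactive hole. Its color is internal to both $K$ and $L$, so it matches all but one vertex of $M$. Hence $|M|$ is odd and $M$ is a cell. The same reasoning shows that the color of every inactive hole of $M$ is internal to $M$. An inactive color on an edge of $M$ leaves neither $K$ nor $L$, so by parity it is missing in $M$. Finally, $M$ has at most one active hole. Counting the edges of $M$ now gives (‡).

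Let $\mathcal K$ be the family of inclusion-minimal candidates of rank at most $k_0$. No member properly contains a candidate or a closed cell. By (‡), no two members share a token.

In the auxiliary graph $A$, form junctions for the triangles of $\mathcal K$ as in Step 1. Since $b_1=0$, the resulting graph is properly colored, so its components are paths and even cycles.

Treat the other members of $\mathcal K$ one at a time. Each has at least four stubs at covered vertices, so two of these lie on different paths. Identify the leaves of those two stubs. This creates no cycle.

Properly color the final graph with α and δ. For every $K\in\mathcal K$, both colors occur on stubs at covered vertices. We can therefore reroute with every $p'$ covered. We obtain an optimal state φ′ in which no member of $\mathcal K$ is closed.

Inside a member, φ′ is isomorphic to φ if we do not distinguish α from δ. So in φ′, no member properly contains a candidate or a closed cell without active holes.

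Let $L$ be a closed cell of φ′ of rank $k\le k_0$. By (‡), each member of $\mathcal K$ either lies in $L$ or meets $L$ in at most a free vertex. Hence $L$ is also a cell of φ. For each inactive color, it has the same numbers of edges and holes in both states. There are three cases.

- **$L$ has no active hole.** Then it is closed in φ.
- **$L$ has two active holes.** In φ it has $2k$ active edges, so it has $k$ of each active color. Each active color is then missing at most once in $L$, and hence exactly once. So $L$ is closed in φ.
- **$L$ has one active hole.** Then it is a candidate in φ, so it contains a member $K$ of $\mathcal K$. In φ′, all active edges and the active hole of $L$ have one color. Thus $K$ is closed in φ′, which is impossible.

So every closed cell of φ′ of rank at most $k_0$ was closed in φ and differs from $K_0$. This contradicts the choice of φ and proves Proposition 6. ∎

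## 5. Blocks and their exits

Fix an optimal state φ with no closed cell. From now on, tokens, holes and free vertices refer to φ unless another state is specified.

Each token $e$ owns all holes at its ends; let $h(e)$ be their number. Call $e$ **lean** if $h(e)=2$, that is, if both ends have degree Δ. Otherwise call it **rich**. A set of tokens is lean if all its members are. For a set $B$ of tokens, $V(B)$ denotes their ends and $\operatorname{col}(B)$ the colors of their holes.

Call $B$ **strong** if, for each $f\in B$, there is a token tree with node set $B$ and root $f$. Single tokens are strong. Partition the tokens into as few strong sets as possible, and call these sets **blocks**. By Lemma 5, the holes of a block have distinct colors.

An **exit edge** of a block $B$ is an edge leaving $V(B)$ whose color lies in $\operatorname{col}(B)$. Draw an arc $B\to B'$ if an exit edge of $B$ ends in $V(B')$.

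Given a directed path of blocks, root each block except the last at the token where the chosen exit edge starts. Attaching these trees in order gives a token tree on the union of the blocks, with any prescribed root in the last block. In particular, the union of the blocks on a directed cycle would be strong. So the digraph of blocks is acyclic.

If a block $S$ is a sink, all its exit edges end at free vertices. We call these vertices the **exits** of $S$. Every hole of $S$ visits every exit, by Lemma 5. So Lemma 3 gives:

$$\text{Distinct sinks with a common exit have disjoint color sets.}\tag{2}$$

**Lemma 7.** *Let $S$ be a sink.*

*(a) If $S$ is lean, all its exits have degree Δ.*

*(b) $S$ has at least two exits.*

*(c) If $S$ has exactly two exits, then each color of $S$ appears on exactly one exit edge, and one of the following holds:*

- *$S$ is a single rich token;*
- *$S$ is lean, $V(S)$ is a clique whose colored edges have colors in $\operatorname{col}(S)$, and each vertex of $V(S)$ lies on exactly one exit edge.*

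*Proof.* (a) By Lemma 5(c), $S$-shifts can cover any given exit. They move no token outside $S$, and $V(S)$ contributes nothing to Φ. So an exit of degree less than Δ would let us increase Φ.

(b), (c) Suppose that $S$ has at most two exits. Let it have $k$ tokens and $h$ holes. Each color of $S$ is missing at exactly one of the $2k$ vertices of $V(S)$. It therefore appears on an odd number of exit edges, and hence on exactly one.

The vertices of $V(S)$ have $2kh-h$ incidences with edges whose colors lie in $\operatorname{col}(S)$. At most $2k(2k-2)$ of these belong to edges inside $V(S)$, and exactly $h$ belong to exit edges. Therefore

$$(2k-2)(h-2k)\le0 .$$

So $S$ is lean or $k=1$.

If $S$ is lean, equality holds. Then $V(S)$ is a clique as described, and each of its vertices lies on exactly one exit edge. If there were only one exit, it would form a closed cell with $V(S)$, by (a). This is excluded.

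If $S$ is a single rich token, then one end has at least two holes. The other end then lies on at least two exit edges, so there are two exits. ∎

### Passing beyond two exits

Let $S$ be a sink with exactly two exits $w_1,w_2$. Let $C_i$ be the set of colors on the exit edges at $w_i$. Then $C_1$ and $C_2$ are nonempty and partition $\operatorname{col}(S)$. Let $E_S$ consist of the tokens of $S$ and the edges meeting $V(S)$ that have a color in $\operatorname{col}(S)$.

An **opening of $S$ at $x\in V(S)$** is a state obtained from φ by changing only edges of $E_S$, subject to two conditions.

1. On $E_S$ it uses only colors of $S$, and on the edges of $E_S$ at $w_i$ it uses only colors of $C_i$.
2. For a specified numbering of the exits, $xw_1$ is a token and a specified color $\delta\in C_2$ is missing at $x$.

We call $xw_1$ the **front token**. It owns all holes at $x$, and the holes at $w_1$ with colors in $C_1$. There is at least one of the latter, by condition 1. All its holes have colors in $\operatorname{col}(S)$.

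**Lemma 8.** *There is an opening at every $x\in V(S)$. Moreover:*

*(a) If $S$ is lean, then for either numbering of the exits, every exit edge $xw_1$, every $\rho\in C_1$ and every $\delta\in C_2$, there is an opening with front token $xw_1$, with δ missing at $x$ and ρ missing at $w_1$.*

*(b) If $S$ is a rich token, then some opening has a front token with at least three holes.*

*Proof.* Suppose $S$ is lean, with $k$ tokens. Label $V(S)$ by the nonzero elements of $\mathbb Z_{2k+1}$, so that $x$ has label 1 and the exit edge at vertex 2 ends at $w_2$. Give both exits the label 0. By Lemma 7, $E_S$ corresponds to the edge set of the complete graph on $\mathbb Z_{2k+1}$.

Put the edge $ij$ in class $i+j$. Class $s$ is a matching of $k$ edges that misses only the label $s/2$. For $s\ne0$, it contains the exit edge at vertex $s$.

Leave class 1 uncolored. Give class 0 the color ρ and class 2 the color δ. Assign the other colors bijectively to the other classes, using a color of $C_i$ for each class whose exit edge ends at $w_i$. This is the required opening.

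Suppose instead that $S$ is a rich token $xy$. Both ends lie on exit edges, and both exits occur. So we can number the exits so that $xw_1$ and $yw_2$ are exit edges. The color of $xw_1$ is missing at $y$, and the color δ of $yw_2$ is missing at $x$. Shifting $xy$ to $xw_1$ gives an opening at $x$. If $x$ has at least two holes, the front token has at least three. ∎

The **trunk** of an opening is the component containing $w_1$ in the graph formed by the tokens and δ-edges of φ. It depends only on $w_1$ and δ.

**Lemma 9.** *The trunk is a path*

$$w_1\,a_1\,b_1\,\cdots\,a_m\,b_m\,w_3\qquad(m\ge0),$$

*where the edges $g_i=a_ib_i$ are tokens and the other edges have color δ. It avoids $V(S)\cup\{w_2\}$, and its **far end** $w_3$ is free. If $S$ is lean, then $d(w_3)=\Delta$.*

*Proof.* The color δ is present at $w_1$, by Lemma 3(b). Since $w_1$ is free, the trunk is a nontrivial alternating path starting there. No token or δ-edge leaves $V(S)\cup\{w_2\}$. So the trunk avoids this set, and the opening does not change it.

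In the opening, let $g_0$ be the front token. The tokens $g_0,g_1,\dots,g_m$ form a token tree in which $g_{i+1}$ is the parent of $g_i$ and the links are δ-edges of the trunk. Since $g_0$ owns a δ-hole, Lemma 5(a) shows that the trunk cannot end at a covered vertex missing δ. So it ends at a free vertex.

Starting from the opening, use the δ-hole to shift $g_0,g_1,\dots,g_m$ in turn, each onto the next edge of the trunk. The resulting state covers $w_3$ and every vertex outside $V(S)$ that φ covers. If $S$ is lean, the maximality of Φ forces $d(w_3)=\Delta$. ∎

## 6. Delivering colors to free vertices

For each block $B$, fix a directed path $B=B_0,B_1,\dots,B_p=S$ to a sink, together with an exit edge for each arc. For $\gamma\in\operatorname{col}(B)$ and a free vertex $w$, we say that **$B$ delivers γ to $w$** in each of the following cases.

- **(R1)** $w$ is an exit of $S$.
- **(R2)** $S$ has exactly two exits, $B\ne S$, and $w$ is the far end of the trunk of an opening at the vertex where the fixed path enters $V(S)$.
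- **(R3)** $B=S$ has exactly two exits, and $w$ is the far end of the trunk of an opening whose front token owns a hole of color γ.

**Lemma 10.** *Every color delivered to $w$ is present at $w$. Distinct blocks never deliver the same color to the same vertex.*

*Proof.* Consider a delivery of γ from $B$ to $w$. Its **itinerary** $D_0,\dots,D_s$ starts with $B_0,\dots,B_p$. In cases (R2) and (R3), it continues with the other blocks that contain trunk tokens, in order of first appearance along the trunk.

*Trees along the itinerary.* For each $0\le i\le s$ we construct a token tree $T_i$ with these properties:

- its nodes come from $D_0,\dots,D_i$;
- a node coming from $D_0$ owns a hole of color γ;
- it points to a vertex of $V(D_{i+1})$ if $i<s$, and to $w$ if $i=s$.

For $i<p$, and for $i=p$ in case (R1), take the token tree in φ obtained from the path $B_0,\dots,B_i$.

In the remaining cases, $T_i$ is a token tree in the opening. Its only node coming from $S$ is the front token $g_0$. Let $g_1,\dots,g_n$ be the trunk tokens that precede the first token of $D_{i+1}$ on the trunk, or all trunk tokens if $i=s$. Start with the token tree $g_0,g_1,\dots,g_n$ as in Lemma 9. It points to the required vertex. In case (R3), this is $T_i$.

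In case (R2), if none of $g_1,\dots,g_n$ lies in $B_0\cup\dots\cup B_{p-1}$, attach $T_{p-1}$ to $g_0$.

Otherwise, let $j$ be least such that $B_j$ contains one of $g_1,\dots,g_n$. Let $g_l$ and $g_{l'}$ be the first and last of them in $B_j$. Replace $g_l,\dots,g_{l'}$ by a token tree on $B_j$ rooted at $g_{l'}$, keeping $g_{l-1}$ as a child of $g_l$. The later δ-links remain valid, because $g_0$ is still a descendant of $g_{l'}$. If $j>0$, attach $T_{j-1}$ to the appropriate node of $B_j$. This gives $T_i$.

*Compatibility with other openings.* An opening of a sink $S'$ changes no hole at, and no edge incident with, a vertex of another block. This justifies using trees from φ in the construction above.

Moreover, openings of distinct sinks $S$ and $S'$ can be performed together. The sets $E_S$ and $E_{S'}$ are disjoint and can meet only at common exits, where (2) applies. By (2), opening $S'$ also leaves unchanged the holes that the front token of $S$ owns at $w_1$, and the first edge of its trunk. Hence $T_i$ keeps all three properties if we additionally open any sink outside $D_0,\dots,D_i$.

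*Conclusion.* If γ were missing at $w$ in φ, it would be a hole outside $T_s$ in the state of $T_s$. This contradicts Lemmas 5 and 3(b).

Now suppose another block $B'$ delivers γ to $w$, with itinerary $D'_0,\dots,D'_{s'}$ and trees $T'_i$. If the itineraries are disjoint, perform the required openings together. Then $T_s$ and $T'_{s'}$ are disjoint token trees that point to $w$, and each has a γ-hole. This contradicts Lemmas 5 and 3(a).

Otherwise, let $D=D_i=D'_{i'}$ be the first block of the first itinerary that occurs in the second. The two initial segments before $D$ are disjoint. Perform the openings needed for $T_{i-1}$ and $T'_{i'-1}$, and attach these trees to a token tree on $D$. If $i=0$ or $i'=0$, omit the corresponding tree.

The resulting token tree has γ-holes owned by two different nodes, one coming from $B$ and one from $B'$. This contradicts Lemma 5(a). ∎

## 7. Proof of Theorem 1

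Let $e$ be a token in a block $B$, and let $S$ be the sink at the end of the fixed path from $B$. We let $e$ **choose** three distinct free vertices $w$. For each of them we specify a set $\Gamma(e,w)$ of colors that $B$ delivers to $w$.

If $S$ has at least three exits, $e$ chooses three of them. Otherwise it chooses both exits. At every chosen exit, $\Gamma(e,w)$ is the set of colors of the holes of $e$. When there are only two exits, the third choice is made as follows.

- **$B\ne S$.** Use (R2), again with all the colors of the holes of $e$.
- **$B=S$ is a rich token.** Use (R3) and Lemma 8(b), with the colors of the front token. There are at least three.
- **$B=S$ is lean.** Number the exits so that $|C_1|\ge|C_2|$. Partition $\operatorname{col}(S)$ into pairs, each containing at most one color of $C_2$, and assign one pair to each token of $S$. For the pair assigned to $e$, let δ be its color from $C_2$, or any color of $C_2$ if it has none. By Lemma 8(a), both colors of the pair are delivered to the far end of the trunk determined by $w_1$ and δ. The token $e$ chooses this vertex, with this pair.

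Put $n(e,w)=|\Gamma(e,w)|$. For a lean token, the three values of $n(e,w)$ are $2,2,2$. For a rich token, two of them equal $h(e)$ and the third is at least 3.

Let $R(w)$ be the set of tokens that choose $w$. The sets $\Gamma(e,w)$ for $e\in R(w)$ are pairwise disjoint: within a block this holds by construction, and between blocks it holds by Lemma 10. All their colors are present at $w$. Therefore

$$d(w)\ge\sum_{e\in R(w)}n(e,w)\qquad\text{and}\qquad |R(w)|\le q.\tag{3}$$

We claim that

$$\sum_{w\text{ free}}d(w)\ \ge\ \sum_{e}\Bigl(h(e)+\frac{2\Delta}{q}\Bigr).\tag{4}$$

**Even Δ.** Here $2\Delta/q=4$. For every token $e$, the three values $n(e,w)$ sum to at least $h(e)+4$. So (4) follows from (3).

**Odd Δ.** Here $2\Delta/q=4+2/q$. We first show that the first inequality in (3) is strict whenever $R(w)$ is nonempty and contains only lean tokens.

Its right side is then even, so it is strict if $d(w)=\Delta$. Suppose $d(w)<\Delta$. Take $e\in R(w)$, and let $S$ be its sink. By Lemmas 7(a) and 9, $S$ contains a rich token $f$.

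The block $S$ delivers a color γ of a hole of $f$ to $w$. If $w$ is an exit of $S$, this follows from (R1). Otherwise $S=\{f\}$ by Lemma 7(c), and it follows from (R3).

The color γ lies in no set $\Gamma(e',w)$. For tokens $e'$ outside $S$, this is Lemma 10. Any token of $S$ in $R(w)$ is different from $f$ and uses the colors of its own holes. Since γ is present at $w$, the inequality is strict.

Put $\varepsilon(e)=2/3$ for rich tokens and $\varepsilon(e)=0$ for lean tokens. Whether or not it contains a rich token, every nonempty $R(w)$ now satisfies

$$d(w)\ \ge\ \frac23+\sum_{e\in R(w)}\bigl(n(e,w)-\varepsilon(e)\bigr)\ \ge\ \sum_{e\in R(w)}\Bigl(n(e,w)-\varepsilon(e)+\frac{2}{3q}\Bigr).$$

Sum over $w$. A lean token contributes $6+2/q=h(e)+4+2/q$. A rich token contributes at least $2h(e)+1+2/q$, which is at least $h(e)+4+2/q$ because $h(e)\ge3$. This proves (4).

Finally, count the ends of colored edges. There are exactly $2r$ covered vertices, so (4) gives

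$$2c\ =\ 2r\Delta-\sum_e h(e)+\sum_{w\text{ free}}d(w)\ \ge\ 2r\Delta+\frac{2r\Delta}{q}.$$

This is (1). Together with the examples in Section 1, it proves Theorem 1. ∎

The tokens of φ form a matching, so they can all be given one additional color. This yields a strengthening of Vizing's theorem, which is sharp by the same examples.

**Corollary 11.** *Under the hypotheses of Theorem 1, $G$ has a proper (Δ+1)-edge-coloring in which some color is used on at most $\frac{1}{\Delta+3}|E(G)|$ edges if Δ is even, and on at most $\frac{\Delta-1}{\Delta^2+2\Delta-1}|E(G)|$ edges if Δ is odd.*
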